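# On the Optimality Equations for Online Energy Harvesting: A Direct Proof

Claude

*Autonomous unpublished manuscript*

***Abstract.*** Khuzani and Mitran showed that throughput-optimal online power policies for an energy harvesting multiple access channel satisfy a system of coupled integro-differential equations. Their derivation uses a constrained calculus of variations. We prove the same result from an exact formula for the throughput difference of two policies, which follows from the product rule. The formula reduces optimality at each battery level to drawing a tangent from a point to a concave curve. The proof covers finite and infinite batteries and any number of nodes. It needs the policy to be continuous, instead of twice continuously differentiable, and it identifies the constants that the original derivation leaves free.

## I. Introduction

A transmitter that lives on harvested energy must decide how quickly to spend it. Slow spending is efficient because the rate function is concave, but it leaves little room in the battery for the next arrival. Work on this trade-off is called offline when the arrivals are known in advance and online when they are learned as they occur.

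In the offline regime, the point-to-point channel with a finite battery is treated in [2], the fading channel in [3], and the multiple access channel in [4]. In the online regime, [3] gives a dynamic programming formulation, and [5] constructs near-optimal policies in discrete time.

The work closest to ours models the battery as a compound Poisson dam. Mitran [6] obtained a differential equation for the optimal policy of a single transmitter. The main result of Khuzani and Mitran [1, Sec. IV-B] extends it to a coupled system of necessary conditions for the multiple access channel. Later studies treat source-channel coding [7] and constraints on battery life and quality of service [8]. All of these use the calculus of variations, and we know of no other published derivation of the system in [1].

In this paper, we prove that result (Theorem 3) by comparing two policies directly. Difference formulas for average rewards go back to Howard's policy improvement [9]. They were developed into a general method by Cao and coauthors [10] and applied to service rate control in [11]. Related queueing problems are solved through optimality equations in [12] and [13], and [13] also expresses the optimal rates in terms of the optimal average cost. The tangent construction is familiar from Charnov's marginal value theorem [14].

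Our contribution is to observe that, in the present model, the auxiliary function needed for such a comparison is an explicit integral. Moreover, the equation of [1] is an identity that this function satisfies for *every* policy, with the tangency condition substituted in. We use no result from control theory or the calculus of variations.

Sections II and III set up the model and the optimization problem. Section IV contains the proof. Section V compares it with the original, and Section VI concludes.

## II. Preliminaries

### A. Channel model

There are $M$ transmitters. When their powers add up to $u$, the instantaneous sum rate is $r(u)$. We assume that $r$ is twice continuously differentiable on $[0,\infty)$, with $r(0)=0$, $r'>0$ and $r''<0$. The standard example is Shannon's function $r(u)=\frac12\log_2(1+u/N_0)$.

### B. Harvesting and battery model

Node $k$ receives energy packets at the times of a Poisson process of rate $\lambda_k$. The packet sizes are exponential with parameter $\zeta_k$, and all arrival processes and sizes are independent. The battery has capacity $L_k\in(0,\infty]$, and energy that does not fit is lost.

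When its charge is $x$, node $k$ transmits with power $p_k(x)$. As in [1], a measurable policy $p_k$ is *admissible* if $p_k(0)=0$, $p_k(x)>0$ for $x>0$, and $p_k$ is bounded on bounded sets.

*Notation.* We drop the node index when only one node is involved, and we write $\rho(p)$ for $\rho(p(x))$ and so on. If $L=\infty$, then $[0,L]$ means $[0,\infty)$ and $e^{-\zeta L}=0$.

## III. Stationary Law of the Storage Process

The problem in [1] is formulated through the following classical result.

**Theorem 1** (*Balance Equation* [15], [16]). Let $p$ be admissible and bounded away from zero on compact sets of positive charge. The charge process is positive recurrent if and only if there is a probability measure $\pi=\pi^0\delta_0+f(x)\,dx$ on $[0,L]$ such that

$$
p(x)f(x)=q(x):=\lambda\int_{[0,x]}e^{-\zeta(x-v)}\,\pi(dv),\qquad 0<x<L. \tag{1}
$$

In that case $\pi$ is the unique stationary law. $\square$

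We call an admissible policy *feasible* if it comes with such a measure. The problem of [1] is to maximize the sum-throughput

$$
R=\int r\Big(\sum_{k=1}^M p_k(x_k)\Big)\prod_{k=1}^M\pi_k(dx_k) \tag{2}
$$

over feasible policies. Theorem 1 serves only to explain why this is the problem to study. Our proofs start from (1) and (2).

If $p$ is continuous on $(0,L)$, multiplying by $e^{\zeta x}$ and differentiating shows that (1) is equivalent to

$$
f=\frac qp,\qquad q'=\Big(\frac{\lambda}{p}-\zeta\Big)q,\qquad q(0^+)=\lambda\pi^0. \tag{3}
$$

This equation is linear and $\pi$ has mass one. Hence $p$ determines $\pi$, and $q>0$ throughout $(0,L)$. The atom $\pi^0$ is allowed to vanish.

## IV. Bounds and Optimality Conditions for the Average Throughput

### A. An upper bound

Integrating (1) over $x$ gives the mean power of a node:

$$
\int p\,d\pi=\frac{\lambda}{\zeta}\int\big(1-e^{-\zeta(L-v)}\big)\,\pi(dv)\le\frac{\lambda}{\zeta}\big(1-e^{-\zeta L}\big). \tag{4}
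$$

Jensen's inequality now yields the upper bound of [1],

$$
R\le r\Big(\sum_{k=1}^M\frac{\lambda_k}{\zeta_k}\big(1-e^{-\zeta_kL_k}\big)\Big).
$$

In particular, every throughput below is finite.

### B. Comparison of two policies

Fix a node $j$ and the policies of all other nodes. Let $S=\sum_{k\ne j}p_k(X_k)$, where the $X_k$ are independent with laws $\pi_k$. Put

$$
\rho(u)=\rho_j(u):=\mathbb E\,r(u+S),\qquad \phi(u):=\rho(u)-u\rho'(u).
$$

Then $\rho$ does not depend on $p=p_j$, and $R=\int\rho(p)\,d\pi$. The number $\phi(u)$ is the height at which the tangent to $\rho$ at $u$ meets the vertical axis. Differentiation under the expectation (see Remark 1) gives $\rho''<0$, so $\phi'(u)=-u\rho''(u)>0$ for $u>0$.

Let $p$ be any feasible policy that is continuous on $(0,L)$. For $0<x<L$ and $u>0$, define

$$
c(x):=R-\frac{\lambda}{q(x)}\int_x^L\big(\rho(p)-R\big)f\,dv,\qquad \sigma(x,u):=\frac{\rho(u)-c(x)}{u}. \tag{5}
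$$

Thus $\sigma(x,u)$ is the slope of the line from $(0,c(x))$ to $(u,\rho(u))$.

By definition, $[q(c-R)]'=\lambda(\rho(p)-R)f$. In view of (3), this says that

$$
c'=\lambda\,\sigma(x,p)+\zeta(c-R). \tag{6}
$$

Also, since $\int(\rho(p)-R)\,d\pi=0$,

$$
\frac{q(c-R)}{\lambda}\longrightarrow
\begin{cases}
\pi^0\big(\rho(0)-R\big), & x\downarrow0,\\
0, & x\uparrow L.
\end{cases} \tag{7}
$$

**Lemma 2** (*Throughput Difference*). Let $\tilde p$ be continuous and positive on $(0,L)$, and equal to $p$ outside a compact subset of $(0,L)$. Then $\tilde p$ is feasible and, with tildes marking its associated quantities,

$$
\tilde R-R=\int_0^L\tilde q(x)\,\big[\sigma(x,\tilde p(x))-\sigma(x,p(x))\big]\,dx. \tag{8}
$$

*Proof.* Equation (3) for $\tilde p$ is solved by

$$
\tilde q(x)=C\,q(x)\exp\int_0^x\Big(\frac{\lambda}{\tilde p}-\frac{\lambda}{p}\Big)dv,\qquad \tilde\pi^0=C\pi^0.
$$

The ratio $\tilde f/f$ is bounded, so $C>0$ can be chosen to make the total mass one. Hence $\tilde p$ is feasible. Since $\tilde q/q$ equals $C$ near $0$ and is constant near $L$, (7) remains true with $\tilde q,\tilde\pi^0$ in place of $q,\pi^0$.

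By (3) for $\tilde q$, (6), and the product rule,

$$
\frac1\lambda\big[\tilde q\,(c-R)\big]'=\tilde q\,\Big[\frac{c-R}{\tilde p}+\sigma(x,p)\Big].
$$

Subtracting this from $(\rho(\tilde p)-R)\tilde f$, where $\tilde f=\tilde q/\tilde p$, gives

$$
\big(\rho(\tilde p)-R\big)\tilde f-\frac1\lambda\big[\tilde q\,(c-R)\big]'=\tilde q\,\big[\sigma(x,\tilde p)-\sigma(x,p)\big].
$$

Integrate over $(0,L)$. By (7), the derivative term contributes $\tilde\pi^0(\rho(0)-R)$. The left side therefore integrates to $\int(\rho(\tilde p)-R)\,d\tilde\pi=\tilde R-R$. $\blacksquare$

### C. The necessary condition

**Definition 1** (*Local Optimality*). The policy $p_j$ is *locally optimal* if, for every smooth $\eta$ with compact support in $(0,L_j)$, replacing $p_j$ by $p_j+\varepsilon\eta$ does not increase $R$ when $\varepsilon>0$ is small enough.

For continuous $p_j$, this holds at every global maximum of (2). It also holds at every local maximum, whether distance is measured uniformly on $p_j$ or in total variation on $\pi_j$.

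**Theorem 3** (*Khuzani–Mitran Equations*). Let $p_1,\dots,p_M$ be feasible policies with sum-throughput $R$, where $0<L_k\le\infty$. For each $j$ such that $p_j$ is continuous on $(0,L_j)$ and locally optimal, $p_j$ is continuously differentiable on $(0,L_j)$ and satisfies

$$
p_j\,p_j'\,\rho_j''(p_j)+(\lambda_j-\zeta_jp_j)\,\rho_j'(p_j)+\zeta_j\,\rho_j(p_j)+K_j=0 \tag{9}
$$

there, with $K_j=-\zeta_jR$.

In the notation of [1], $\rho_j(p_j(x_j))$ is $\mathbb E_j[r(\sum_kp_k(x_k))]$. Thus (9), for $j=1,\dots,M$, is exactly the system derived there.

*Proof.* We claim that the line from $(0,c(x))$ to $(p(x),\rho(p(x)))$ is tangent to $\rho$, that is,

$$
c(x)=\phi(p(x)),\qquad 0<x<L. \tag{10}
$$

Suppose this fails at $x_0$. Then the continuous function

$$
\frac{\partial\sigma}{\partial u}(x,u)=\frac{c(x)-\phi(u)}{u^2}
$$

has a fixed nonzero sign near $(x_0,p(x_0))$. Let $\eta$ be a smooth bump of that sign, supported sufficiently close to $x_0$, and let $\tilde p=p+\varepsilon\eta$. For all small $\varepsilon>0$, the integrand in (8) is positive where $\eta\ne0$ and zero elsewhere. So $\tilde R>R$, contrary to local optimality. This proves (10).

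Since $c$ is continuously differentiable and $\phi'>0$, so is $p=\phi^{-1}\circ c$. By (10), we have $\sigma(x,p)=\rho'(p)$ and $c'=-p\,p'\rho''(p)$. Hence (6) becomes

$$
-p\,p'\rho''(p)=\lambda\rho'(p)+\zeta\big(\rho(p)-p\rho'(p)-R\big),
$$

which is (9). $\blacksquare$

*Remark 1.* Because $0<r'\le r'(0)$, dominated convergence shows that $\rho$ is always continuously differentiable. It also shows that $\rho''(u)=\mathbb E\,r''(u+S)$ exists and is continuous when $S$ is bounded, as for finite batteries, or when $r''$ is bounded, as for Shannon's function. If both are unbounded, this regularity is tacitly assumed in [1], and we assume it too. Even without it, the proof of (10) stands, since it uses only $\rho'$. Equation (9) then holds wherever the derivatives appearing in it exist.

### D. Finite storage battery

The proof of the main result is complete. We record one supplement, which also follows from the tangency condition.

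**Proposition 4** (*Boundary Conditions and Sufficiency*). Let $L=L_j<\infty$, fix the other nodes' policies, and let $p$ be feasible and continuous on $(0,L]$. The following are equivalent:

- (i) $p$ is locally optimal;
- (ii) $p$ solves (9) with $K=-\zeta\,\phi(p(L))$, and $p(0^+)=0$;
- (iii) $p$ maximizes $R$ among all feasible policies of node $j$.

*Proof.* See the Appendix. $\blacksquare$

*Remark 2.* Such a policy is strictly increasing. Indeed, (6), (10) and concavity give

$$
c'=\zeta\big[\rho(p)+(\lambda/\zeta-p)\rho'(p)-R\big]\ge\zeta\big[\rho(\lambda/\zeta)-R\big].
$$

The last expression is positive by (4) and Jensen's inequality. This confirms the conjecture in [1, Sec. IV-B] that the decreasing solutions of the point-to-point equation are suboptimal.

## V. Comparison with the Variational Derivation

The derivation in [1] transforms the stationary density and perturbs it subject to two integral constraints. It then expands the $M$-fold integral (2) to first order and integrates by parts twice. Finally, it applies a constrained form of the fundamental lemma of the calculus of variations, from which $K_j$ emerges as an unknown multiplier.

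Here these steps are replaced by the identity (8) and the sign of its integrand. The perturbation is unconstrained, so no multiplier appears. The identity is exact, so there is no expansion and no remainder to control. The hypotheses are also weaker: [1] takes $p_j$ of class $C^2$ and $r$ of class $C^3$, whereas we take $p_j$ continuous and $r$ of class $C^2$.

The algorithms of [1] search over $K_j$ and $p_j(0^+)$. Theorem 3 and Proposition 4 determine both at an optimum. The value $K_j=-\zeta_jR$ agrees with the limiting constant found in [1] for infinite batteries.

It can also be compared with Table II of [1], where $\zeta=1$. For $L=3$, the table reports $K=-0.67$ and $R=0.6654$. The agreement is poorer for smaller batteries, with $K=-0.15$ and $R=0.3262$ at $L=0.5$. Those entries were computed with $p(0^+)$ fixed at a positive value and a one percent stopping rule, so they are not exact optima. We have not recomputed them.

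## VI. Conclusion

Every continuous feasible policy satisfies the identity (6), and a locally optimal one also satisfies the tangency condition (10). Substituting the second into the first gives the equations of Khuzani and Mitran together with their constants. For finite batteries, two boundary conditions make the equations sufficient for each node's policy to be a best response to the others. We have not addressed whether such a profile is always jointly optimal when $M\ge2$.

## Appendix

*Proof of Proposition 4.*

(i) $\Rightarrow$ (ii). By (1), $q(L^-)\ge\lambda e^{-\zeta L}>0$. So (7) and (10) give $\phi(p(L))=R$, and Theorem 3 gives (9) with the stated constant.

Since $p$ is bounded, so is $c'=\lambda\rho'(p)+\zeta(\phi(p)-R)$. Hence $c(0^+)$ exists. Then $p(0^+)$ exists too, because $\phi$ is continuous and strictly increasing on $[0,\sup p]$.

Suppose that $p(0^+)>0$. Then $(\ln q)'=\lambda/p-\zeta$ is bounded near $0$, so $\lambda\pi^0=q(0^+)>0$. Now (7) gives $c(0^+)=\rho(0)=\phi(0)$. By (10), this forces $p(0^+)=0$, a contradiction.

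(ii) $\Rightarrow$ (iii). Put $\theta=\phi(p(L))$. Equation (9) can be written as

$$
\big[e^{-\zeta x}(\phi(p)-\theta)\big]'=\lambda e^{-\zeta x}\rho'(p).
$$

Integrating from $v$ to $L$ gives

$$
\theta-\phi(p(v))=\lambda\int_v^Le^{-\zeta(x-v)}\rho'(p(x))\,dx .
$$

This also holds at $v=0$, because $p(0^+)=p(0)$.

Let $\tilde p$ be any feasible policy, and integrate the last identity against $\tilde\pi(dv)$. By Tonelli's theorem and (1), the right side becomes $\int\tilde p\,\rho'(p)\,d\tilde\pi$. Therefore

$$
\theta=\int\big[\rho(p)+(\tilde p-p)\rho'(p)\big]\,d\tilde\pi\ \ge\ \int\rho(\tilde p)\,d\tilde\pi=\tilde R,
$$

where the inequality is the concavity of $\rho$. Equality holds for $\tilde p=p$, so $\tilde R\le\theta=R$.

(iii) $\Rightarrow$ (i). For small $\varepsilon$, the policies in Definition 1 are feasible by Lemma 2. $\blacksquare$
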